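# Reachability Sets of Plain and Branching VASS Are Almost Quadratic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bizière, Leroux and Sutre proved that branching vector addition systems with states (BVASS) and plain ones (VASS) define the same sets of vectors, the VASS sections. We determine the shape of these sets. They are known to be almost semilinear, but this says little about the region near their boundary, where all non-linear behaviour lies. We show that this region is governed by a *quadratic state equation*, made of linear equations and inequalities $x\le y\cdot z$. Every run yields a solution. Every solution that has a constant factor to spare yields a run, after a logarithmic shift.

Hence sections are semialgebraic up to a bounded dilation and a logarithmic error, and the undecidable inclusion problem for VASS reachability sets becomes decidable at that precision. Every section also fills a semilinear set up to a boundary layer of square-root width, and grows either like an integer power or at least exponentially. A single zero test yields growth $n^{3/2}$, so the collapse from BVASS to VASS does not extend to zero tests.

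## 1. Introduction

**Context.** A vector addition system with states (VASS) is a finite automaton whose transitions add integer vectors to nonnegative counters. A branching VASS (BVASS) can also sum the results of independent computations. Reachability is decidable for both models, for BVASS by a recent theorem of Bizière, Leroux and Sutre [BLS26b]. The same authors proved that every BVASS reachability set is a *section*, that is, a projection of the intersection of a VASS reachability set with a semilinear set [BLS26a]. The two models thus define one class of sets, and we ask which sets these are.

The known answer is that sections are *almost semilinear* [Ler12, GRE23, GCL25]. A section is covered by finitely many linear sets, and eventually contains every ray that points into the interior of one of them. This description does not distinguish between
$$\{(x,y)\mid y\le x^2\},\qquad \{(x,y)\mid y\le 2^x\},\qquad \{(x,y)\mid y\le x^{3/2}\},$$
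since all three are approximated by $\mathbb N^2$. The first two are sections. We will see that the third is not. An exact description with decidable inclusion is impossible, because inclusion and equality of VASS reachability sets are undecidable [Hac76]. The proof of that fact rests on *weak multiplication*, the relation $x\le y\cdot z$.

**Contributions.** We prove that, up to constant factors and logarithmic errors, weak multiplication is the only non-linear phenomenon in VASS and BVASS. We extend the linear state equation by inequalities of the form

> effect on a counter of the transitions fired from a set of states $\le$ peak of that counter $\times$ number of visits to that set.

Our main result (Theorem 6.1) states that these necessary conditions are essentially sufficient on each piece of a KLM decomposition. It has the following consequences.

- Every section fills a semilinear set up to a boundary layer of square-root width. It has $cn^e+O(n^{e-1/2})$ points of norm at most $n$, and this error term is optimal (Corollary 6.2).
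- Up to a bounded dilation and a logarithmic error, sections are *exactly* the finite unions of sets defined by homogeneous linear equations, weak multiplications and projection. In particular they are semialgebraic at that precision, and inclusion at that precision is decidable for VASS (Section 7).
- Consider the largest value of one coordinate of a section as a function of bounds on the others. It is either at least exponential or, up to constant factors, a term built from $\min$, $\max$ and product. For one argument, the polynomial growth rates are exactly the integer powers (Theorem 8.1).
- Some VASS with a single zero-tested counter has a reachability set that is not a section (Theorem 8.2). So zero tests add expressive power while branching does not, although reachability is decidable in both cases [Rei08, BLS26b].

All constructions are effective for VASS. For BVASS we use the theorem of [BLS26a], which is not effective. The structural results therefore hold for BVASS, but we obtain no algorithm for them, and we do not address the computability questions raised in that paper.

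**Related Work.** Almost semilinearity is due to Leroux [Ler12]. It was refined by Guttenberg, Raskin and Esparza [GRE23] and by Guttenberg, Czerwiński and Lasota [GCL25]. These results describe a section along fixed directions. Ours is uniform, and also applies to points whose direction tends to the boundary.

The closest quantitative results concern termination time and counter bounds of VASS started with counters at most $n$. A gap between linear and quadratic termination time was found in [BCK+18], and one between polynomial and exponential growth in [Ler18]. Zuleger [Zul20] proved that polynomial bounds of strongly connected VASS have integer degree. Bounding the effect of a subgraph by the number of visits times a counter bound is an idea from his analysis. These works have one parameter and no constraint on the target, whereas a section prescribes the target exactly. Limits of weak computability are studied in [LS14]. Pushdown VASS are known to go beyond sections, because they weakly compute functions that are not primitive recursive [LPSS19].

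We use the KLM decomposition as presented by Leroux and Schmitz [LS19]. Our runs are framed by pumping cycles, as in Lambert's iteration lemma [Lam92]. Their inner part consists of rotor walks, a standard derandomisation of Markov chains [HP10].

## 2. Preliminaries

### 2.1. Generalities

We write $\|\mathbf x\|$ for the maximum norm, and put $\lg\mathbf x:=\log_2(2+\|\mathbf x\|)\ge1$. Inequalities, minima, maxima and integer parts of vectors are taken componentwise. A *linear* set has the form $\mathbf b+\mathbb N\mathbf v_1+\dots+\mathbb N\mathbf v_k$, and a *semilinear* set is a finite union of linear sets. A subset of $\mathbb R^d$ is *semialgebraic* if it is first-order definable in the ordered field of reals.

### 2.2. VASS, BVASS and sections

A *$D$-VASS* is a finite directed multigraph $G=(Q,T)$ in which each transition $t$ carries an *action* $\Delta(t)\in\mathbb Z^D$. A path $\pi$ has a Parikh image $\Psi(\pi)\in\mathbb N^T$. We extend $\Delta$ linearly to $\mathbb R^T$ and write $\Delta(\pi)$ for $\Delta(\Psi(\pi))$. The path is a *run* from $\mathbf x\in\mathbb N^D$ if $\mathbf x+\Delta(\pi')\ge\mathbf 0$ for all its prefixes $\pi'$. A *circulation* is a vector in $\mathbb N^T$ whose incoming and outgoing flows agree at every state.

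A *BVASS* has finitely many rules $(p_1\cdots p_k,\mathbf a,q)$ with $k\ge0$. Such a rule derives $q(\mathbf a+\mathbf x_1+\dots+\mathbf x_k)$ from $p_1(\mathbf x_1),\dots,p_k(\mathbf x_k)$, provided that the new vector is nonnegative.

A *section* is a set $\mathbf X\subseteq\mathbb N^d$ obtained as follows. Take the vectors that a VASS reaches in a given state from finitely many initial configurations, intersect with a semilinear set, and project. Sections contain the semilinear sets and are closed under finite union, intersection, Cartesian product and projection (see [CCLP17]). The relation $x\le y\cdot z$ is a section [Hac76].

**Theorem 2.1** ([BLS26a]). *The set of vectors that a BVASS derives in a given state is a section.*

### 2.3. KLM sequences

A *KLM sequence* is an expression
$$\xi=(\mathbf x_0G_0\mathbf y_0)\,\mathbf a_1\,(\mathbf x_1G_1\mathbf y_1)\cdots\mathbf a_J\,(\mathbf x_JG_J\mathbf y_J).$$
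Each $G_j$ is a $D$-VASS with an entry state and an exit state, each $\mathbf a_j$ is an action, and $\mathbf x_j,\mathbf y_j\in(\mathbb N\cup\{\omega\})^D$.

The *characteristic system* of $\xi$ has unknown vectors $\mathbf m_j,\varphi_j,\mathbf n_j$ over $\mathbb N$. It states that:

- $\mathbf m_j$ and $\mathbf n_j$ agree with the finite entries of $\mathbf x_j$ and $\mathbf y_j$, respectively;
- $\varphi_j$ satisfies the flow equations of a path from the entry to the exit of $G_j$;
- $\mathbf n_j=\mathbf m_j+\Delta(\varphi_j)$, and $\mathbf m_j=\mathbf n_{j-1}+\mathbf a_j$ for $j\ge1$.

In the *homogeneous system*, the finite entries and the $\mathbf a_j$ are replaced by zero, and the $\varphi_j$ are circulations.

The language $L_\xi$ consists of the action words of the sequences $\pi_0\mathbf a_1\pi_1\cdots\mathbf a_J\pi_J$ with the following property. For some solution of the characteristic system, each $\pi_j$ leads from the entry to the exit of $G_j$, has Parikh image $\varphi_j$, and is a run from $\mathbf m_j$.

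A counter is *fixed* in $G_j$ if every cycle has effect zero on it. The sequence $\xi$ is *normal* if the following conditions hold.

- **(N1)** Every $G_j$ is strongly connected.
- **(N2)** The characteristic system has a solution. The homogeneous system has a solution that is positive on every transition and on every entry marked $\omega$.
- **(N3)** If counter $i$ is fixed in $G_j$ and $\mathbf x_j(i)$ is finite, then $\mathbf x_j(i)+\Delta(\pi)(i)\ge0$ for every path $\pi$ from the entry.
- **(N4)** Each $G_j$ has a cycle $\sigma_j^\uparrow$ on its entry and a cycle $\sigma_j^\downarrow$ on its exit, possibly empty. On the counters where $\mathbf x_j$ is finite, $\sigma_j^\uparrow$ is a run from $\mathbf x_j$ that strictly increases all non-fixed ones. On the counters where $\mathbf y_j$ is finite, $\sigma_j^\downarrow$ is a run ending in $\mathbf y_j$ that strictly decreases all non-fixed ones.

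In [LS19], conditions (N2) and (N4) are stated one variable or one counter at a time. Adding homogeneous solutions and concatenating cycles gives the form above.

**Theorem 2.2** (KLM decomposition, [LS19]). *Given a VASS and two configurations, one can compute finitely many normal KLM sequences $\xi$ such that the union of the $L_\xi$ is the set of action words of the runs between these configurations.*

### 2.4. Quadratic systems

A *quadratic system* $\Sigma$ consists of a nonempty finite set $V$ of variables, finitely many homogeneous linear equations with integer coefficients, and a set of *triples* $(u,v,w)\in V^3$. We write $\mathrm{Lin}(\Sigma)$ for the set of solutions in $\mathbb N^V$ of the equations. We require it to contain a *positive* vector, meaning one with no zero entry. For $N\ge1$, let
$$\mathrm{Sol}_N(\Sigma):=\{\mathbf z\in\mathrm{Lin}(\Sigma)\mid N\,\mathbf z(u)\le\mathbf z(v)\,\mathbf z(w)\text{ for every triple }(u,v,w)\}.$$

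The monoid $\mathrm{Lin}(\Sigma)$ has a computable finite set of generators $\mathbf h_1,\dots,\mathbf h_r$. Put $H:=\sum_l\|\mathbf h_l\|$. For a vector $\lambda=(\lambda_1,\dots,\lambda_r)$ of nonnegative coefficients and a variable $v$, define
$$\lambda[v]:=\max\{\lambda_l\mid\mathbf h_l(v)>0\}.$$
This set is nonempty because a positive solution exists. We will often use the estimate
$$\lambda[v]\ \le\ \Big(\sum_l\lambda_l\mathbf h_l\Big)(v)\ \le\ H\,\lambda[v].\tag{1}$$

## 3. Cuts control the counters

Let $G=(Q,T)$ be a strongly connected VASS. A *cut* is a nonempty proper subset $S$ of $Q$. For $\varphi\in\mathbb R^T$, let $\Delta_S(\varphi)$ be the sum of $\varphi(t)\Delta(t)$ over the transitions whose source is in $S$. Let $\varphi(\partial S)$ be the sum of $\varphi(t)$ over the transitions from $S$ to $Q\setminus S$.

This section shows that the ratios $|\Delta_S(\varphi)(i)|/\varphi(\partial S)$ measure how much room counter $i$ needs. We start with the easy direction.

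**Lemma 3.1.** *Let $\varphi$ be the Parikh image of a run along which counter $i$ is at most $A$. Then $|\Delta_S(\varphi)(i)|\le A\cdot(\varphi(\partial S)+1)$ for every cut $S$.*

*Proof.* Group the transitions fired from $S$ into maximal consecutive blocks. Every block, except possibly the last, ends by leaving $S$. The effect of a block on counter $i$ is the difference of two numbers between $0$ and $A$. ∎

For example, the usual weak multiplier moves $A$ tokens back and forth between two counters, using one state for each direction. Applied to one of these states, the lemma bounds the output by $A$ times the number of visits.

Conversely, the transitions can always be ordered so that no more room is needed than the cuts demand.

**Lemma 3.2.** *One can compute an integer $C_G\ge1$ with the following property. For every circulation $\gamma\ge\mathbf 1$ and every state $q$, there is a cycle on $q$ with Parikh image $\gamma$ such that each prefix $\pi$ satisfies, for some $\theta\in[0,1]$ and all counters $i$,*
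$$|\Delta(\pi)(i)-\theta\,\Delta(\gamma)(i)|\ \le\ C_G\Big(1+\max_S\frac{|\Delta_S(\gamma)(i)|}{\gamma(\partial S)}\Big).$$
*The maximum ranges over cuts, and is $0$ if there is none.*

*Proof.* For each state $s$, list the pairs $(t,k)$ such that $t$ has source $s$ and $1\le k\le\gamma(t)$, in order of increasing *key* $k/\gamma(t)$. Every outgoing transition has an entry of key $1$. For $s\ne q$, we can therefore break ties so that the last entry starts a shortest path from $s$ to $q$.

Start in $q$ and repeatedly take the first unused entry of the current state. Since $\gamma$ is a circulation, the walk can only stop in $q$. When it stops, it is closed and the list of $q$ is exhausted. If the list of a state is exhausted, then all entries leading to that state have been used. By the choice of last entries and induction on the distance to $q$, all lists are exhausted. This is the classical last-exit construction of Euler tours, and it shows that the cycle has Parikh image $\gamma$.

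Fix a prefix $\pi$. Let $\theta_s$ be the key of the last entry of $s$ used by $\pi$, or $0$ if there is none. Every transition $t$ with source $s$ satisfies
$$\theta_s\gamma(t)-1\le\Psi(\pi)(t)\le\theta_s\gamma(t).$$
Let $\theta^0<\dots<\theta^m$ be the distinct values of the $\theta_s$. For $1\le k\le m$, consider the cut $S_k:=\{s\mid\theta_s\ge\theta^k\}$. The path $\pi$ leaves $S_k$ at least $\theta^k\gamma(\partial S_k)-|T|$ times. It enters $S_k$ at most $\theta^{k-1}\gamma(\partial S_k)$ times, because $\gamma$ carries as much flow into $S_k$ as out of it. The numbers of exits and entries differ by at most one, so
$$(\theta^k-\theta^{k-1})\,\gamma(\partial S_k)\le|T|+1.$$
Finally, up to an error of norm at most $\sum_t\|\Delta(t)\|$, the vector $\Delta(\pi)$ equals
$$\sum_t\theta_{\mathrm{source}(t)}\gamma(t)\Delta(t)=\theta^0\Delta(\gamma)+\sum_{k=1}^m(\theta^k-\theta^{k-1})\,\Delta_{S_k}(\gamma).$$
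As $m<|Q|$, the lemma follows with $\theta:=\theta^0$. ∎

We call such a cycle a *balanced tour* for $\gamma$.

## 4. A quadratic state equation

In this section and the next, we fix a normal KLM sequence $\xi$ and a map $\mathrm{out}$ from actions to $\mathbb N^d$. We extend $\mathrm{out}$ additively to words and to Parikh images. A *constant* is a number computable from $\xi$ and $\mathrm{out}$.

Call counter $i$ *stored* in $G_j$ if it is fixed and $\mathbf x_j(i)$ is finite, and *free* otherwise. A fixed counter satisfies $\mathbf m_j(i)=\mathbf n_j(i)$ in every homogeneous solution. By (N2), its entries $\mathbf x_j(i)$ and $\mathbf y_j(i)$ are then both finite or both $\omega$. So the definition is symmetric in entry and exit.

**The system.** We split the work of each component into an ascent $\varphi_j^\uparrow$ and a descent $\varphi_j^\downarrow$, which meet at a *summit* $\mathbf s_j$. The *main variables* of the system $\Sigma$ are:

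- the entries of $\mathbf m_j$ and $\mathbf n_j$ that are marked $\omega$;
- the entries of $\varphi_j^\uparrow$ and $\varphi_j^\downarrow$, one for each transition of $G_j$;
- the entries $\mathbf s_j(i)$ for the free counters $i$ of $G_j$.

All other entries of $\mathbf m_j$, $\mathbf s_j$ and $\mathbf n_j$ are read as $0$. The equations state that $\varphi_j^\uparrow$ and $\varphi_j^\downarrow$ are circulations, and that
$$\mathbf s_j=\mathbf m_j+\Delta(\varphi_j^\uparrow),\qquad\mathbf n_j=\mathbf s_j+\Delta(\varphi_j^\downarrow),\qquad\mathbf m_j=\mathbf n_{j-1}\quad(j\ge1).$$
For each $j$, each $\varphi\in\{\varphi_j^\uparrow,\varphi_j^\downarrow\}$, each cut $S$ and each free counter $i$ of $G_j$, we add three *cut variables* $f^+,f^-,g$. They come with the equations
$$f^+-f^-=\Delta_S(\varphi)(i),\qquad g=C_0\,\varphi(\partial S),$$
and with the triples $(f^+,\mathbf s_j(i),g)$ and $(f^-,\mathbf s_j(i),g)$. The constant $C_0\ge1$ is chosen in Lemma 4.1. If there is no variable at all, we add an unconstrained one.

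We write $\mathbf m_j(\mathbf z)$, $\varphi_j^\uparrow(\mathbf z)$, and so on, for the parts of a solution $\mathbf z$. Its output is
$$M\mathbf z:=\sum_j\mathrm{out}\big(\varphi_j^\uparrow(\mathbf z)+\varphi_j^\downarrow(\mathbf z)\big),$$
so $M$ is a matrix over $\mathbb N$.

**A positive solution.** Let $W$ bound the norms of the actions. Take a homogeneous solution $(\mathbf m_j^*,\varphi_j^*,\mathbf n_j^*)_j$ as in (N2). After scaling, we may assume that its entries marked $\omega$ exceed $W(|\sigma_j^\uparrow|+|\sigma_j^\downarrow|)$, and that the circulations
$$\chi_j:=\varphi_j^*-\Psi(\sigma_j^\uparrow)-\Psi(\sigma_j^\downarrow)$$
satisfy $\chi_j\ge\mathbf 1$. Put $\boldsymbol\alpha_j:=\mathbf m_j^*+\Delta(\sigma_j^\uparrow)$ and $\boldsymbol\beta_j:=\mathbf n_j^*-\Delta(\sigma_j^\downarrow)$. Then $\boldsymbol\beta_j=\boldsymbol\alpha_j+\Delta(\chi_j)$. Both vectors vanish on stored counters. By (N4) and the scaling, both are at least $1$ on free counters.

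Define $\mathbf p$ on the main variables by
$$\mathbf m_j=2\mathbf m_j^*,\quad\varphi_j^\uparrow=2\Psi(\sigma_j^\uparrow)+\chi_j,\quad\mathbf s_j=\boldsymbol\alpha_j+\boldsymbol\beta_j,\quad\varphi_j^\downarrow=\chi_j+2\Psi(\sigma_j^\downarrow),\quad\mathbf n_j=2\mathbf n_j^*.$$
These values do not depend on $C_0$. By (N1), they extend to a positive vector $\mathbf p\in\mathrm{Lin}(\Sigma)$. Hence $\Sigma$ is a quadratic system.

**A base solution.** By (N2), the characteristic system has a solution $(\mathbf m_j^0,\varphi_j^0,\mathbf n_j^0)_j$ with $\varphi_j^0\ge\mathbf 1$. By Euler's theorem, $\varphi_j^0$ is the Parikh image of a path $\pi_j^0$ from the entry to the exit of $G_j$. Let $\mathbf o$ be the output of $\pi_0^0\mathbf a_1\cdots\mathbf a_J\pi_J^0$.

**Lemma 4.1.** *There are constants $\nu$ and $C_0$ such that the output of every word of $L_\xi$ has the form $\mathbf o+M(\mathbf z-\nu\mathbf p)$ with $\mathbf z\in\mathrm{Sol}_1(\Sigma)$.*

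*Proof.* Let the word be given by runs $\pi_j$ from $\mathbf m_j$ to $\mathbf n_j$. Fix $j$, put $\varphi:=\Psi(\pi_j)$, and let $A_i$ be the peak of counter $i$ along $\pi_j$. The counters may peak at different times, so we average.

Consider $D':=D+2$ prefixes of $\pi_j$: the empty one, the whole path, and for each counter a prefix that attains its peak. Let $\psi$ be the average of their Parikh images. Then
$$\psi\ge\varphi/D',\qquad\varphi-\psi\ge\varphi/D',\qquad(\mathbf m_j+\Delta(\psi))(i)\ge A_i/D'.$$
Apply Lemma 3.1 to these prefixes and to the complementary suffixes, and average. This shows that both $|\Delta_S(\psi)(i)|$ and $|\Delta_S(\varphi-\psi)(i)|$ are at most $A_i(\varphi(\partial S)+1)$.

Decompose each prefix into simple cycles and one simple path. Average the multiplicities of the simple cycles and round them down. This gives a circulation $\gamma_j$ within constant distance of $\psi$. The five integer vectors
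$$\mathbf m_j-\mathbf m_j^0,\qquad\gamma_j,\qquad\mathbf m_j-\mathbf m_j^0+\Delta(\gamma_j),\qquad\varphi-\varphi_j^0-\gamma_j,\qquad\mathbf n_j-\mathbf n_j^0$$
satisfy the equations for $\mathbf m_j,\varphi_j^\uparrow,\mathbf s_j,\varphi_j^\downarrow,\mathbf n_j$, and vanish on the entries that are read as $0$. Up to an error bounded by a constant integer $E$, they are respectively $\mathbf m_j$, $\psi$, $\mathbf m_j+\Delta(\psi)$, $\varphi-\psi$ and $\mathbf n_j$.

Put $\nu:=E+1$, and define the main variables of $\mathbf z$ by adding $\nu\mathbf p$ to these vectors. They are all nonnegative. For $\varphi'\in\{\varphi_j^\uparrow(\mathbf z),\varphi_j^\downarrow(\mathbf z)\}$, every cut $S$ and every free counter $i$, we get
$$\mathbf s_j(\mathbf z)(i)\ge\frac{A_i}{D'}+1,\qquad\varphi'(\partial S)\ge\frac{\varphi(\partial S)}{D'}+1,\qquad|\Delta_S(\varphi')(i)|\le A_i(\varphi(\partial S)+1)+E',$$
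where the constant integer $E'$ does not depend on $C_0$. With $C_0:=D'^2+E'$, it follows that
$$|\Delta_S(\varphi')(i)|\le\mathbf s_j(\mathbf z)(i)\cdot C_0\,\varphi'(\partial S).$$
Taking for $f^+$ and $f^-$ the positive and negative parts of $\Delta_S(\varphi')(i)$ gives $\mathbf z\in\mathrm{Sol}_1(\Sigma)$. ∎

## 5. Climbing to the summit

We now turn solutions into runs. Near the summit, the triples provide the room that Lemma 3.2 asks for. The difficulty is to get there, since the counters may start low.

Following the solution at a uniform pace does not work. At a fraction $\theta$ of the way, the left side of a triple has been scaled by $\theta$, but its right side by $\theta^2$. We therefore truncate the solution at each of its orders of magnitude, and climb through these truncations one stage at a time. During a stage, a counter either has already reached the order of its summit value, or grows as fast as anything else. Within a stage the step size doubles, which accounts for the logarithm.

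**Lemma 5.1.** *There is a constant $N_0$ such that, for every $\mathbf z\in\mathrm{Sol}_{N_0}(\Sigma)$ and every integer $\mu\ge N_0\lg(M\mathbf z)$, some word of $L_\xi$ has output $\mathbf o+M(\mathbf z+\mu\mathbf p)$.*

*Proof.* Let $C_G$ be valid in Lemma 3.2 for all the $G_j$, and put $K:=C_GHr$. We take $N_0\ge3KH^2r$. We will also need $\mu$ to exceed finitely many constants that do not depend on $N_0$. Since $\mu\ge N_0$, this is ensured by enlarging $N_0$.

*The schedule.* Write $\mathbf z=\sum_l\lambda_l\mathbf h_l$ with $\lambda\in\mathbb N^r$. By (1), every triple $(u,v,w)$ satisfies
$$N_0\,\lambda[u]\le H^2\lambda[v]\,\lambda[w].\tag{2}$$
Let $L:=1+\|M\mathbf z\|$, $\lambda':=\min(\lambda,L)$ and $\mathbf z':=\sum_l\lambda'_l\mathbf h_l$. If $M\mathbf h_l\ne\mathbf 0$, then $\lambda_l<L$. Hence $M\mathbf z'=M\mathbf z$.

Let $\Lambda_1<\dots<\Lambda_{\bar k}$ be the distinct nonzero entries of $\lambda'$, so that $\bar k\le r$. Put $\Lambda_0:=0$ and $y^0:=\mathbf 0$. For $1\le k\le\bar k$, define
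$$\lambda^k:=\min(\lambda,\Lambda_k),\qquad y^k:=(k/\bar k)\,\lambda^k,\qquad d^k:=y^k-y^{k-1}.$$
Then $y^{\bar k}=\lambda'$ and
$$\lambda^k/r\le d^k\le\lambda^k.\tag{3}$$
Let $R:=\lceil\log_2L\rceil$. Stage $k$ has one *step* for each pair $\theta<\theta'$ of consecutive terms of the sequence $0,2^{-R},2^{1-R},\dots,1$. This step goes from
$$\kappa:=\lfloor y^{k-1}+\theta d^k\rfloor\qquad\text{to}\qquad\kappa':=\lfloor y^{k-1}+\theta'd^k\rfloor.$$
Its *increment* is $\boldsymbol\eta:=\sum_l(\kappa'_l-\kappa_l)\mathbf h_l\in\mathrm{Lin}(\Sigma)$. Its width $\delta:=\theta'-\theta$ satisfies $\delta\le\theta+1/L$.

The steps lead monotonically from $\mathbf 0$ to $\lambda'$, so their increments sum to $\mathbf z'$. There are at most $r(R+1)\le3r\lg(M\mathbf z)\le\mu/K$ of them.

*The path.* In $G_j$, we concatenate five paths.

1. The cycle $\sigma_j^\uparrow$, repeated $2\mu$ times.
2. The *ascent*, made of cycles on the entry. For each step in order, take a balanced tour for $\varphi_j^\uparrow(\boldsymbol\eta)+K\chi_j$. Then take tours for $\chi_j$ alone, until $\mu$ copies of $\chi_j$ have been used.
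3. The path $\pi_j^0$.
4. The *descent*, made of cycles on the exit. It is built like the ascent, with $\varphi_j^\downarrow$ in place of $\varphi_j^\uparrow$, and with the tours taken in the opposite order.
5. The cycle $\sigma_j^\downarrow$, repeated $2\mu$ times.

The resulting Parikh image is $\varphi_j^0+\varphi_j^\uparrow(\mathbf z'+\mu\mathbf p)+\varphi_j^\downarrow(\mathbf z'+\mu\mathbf p)$. We start from $\mathbf m_j^0+\mathbf m_j(\mathbf z'+\mu\mathbf p)$ and end in $\mathbf n_j^0+\mathbf n_j(\mathbf z'+\mu\mathbf p)$. These data solve the characteristic system and give the required output. It remains to show that no counter becomes negative.

*The easy parts.* Stored counters are safe by (N3). Parts 1 and 5 are safe by (N4) on the counters where $\mathbf x_j$, respectively $\mathbf y_j$, is finite. On the other counters, they are safe by the scaling of $\mathbf m_j^*$ and $\mathbf n_j^*$.

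Consider a moment between two tours of the ascent, or at one of its ends. If the schedule has reached $\kappa$ and $c\le\mu$ copies of $\chi_j$ have been used, the counters hold
$$\mathbf m_j^0+(2\mu-c)\boldsymbol\alpha_j+c\,\boldsymbol\beta_j+\sum_l(\lambda'_l-\kappa_l)\,\mathbf m_j(\mathbf h_l)+\sum_l\kappa_l\,\mathbf s_j(\mathbf h_l).$$
The same formula holds in the descent, with $\mathbf n$ in place of $\mathbf m$ and with $\boldsymbol\alpha_j$ and $\boldsymbol\beta_j$ exchanged. There, $\kappa$ and $c$ count what remains to be done.

Fix a free counter $i$, and let $v$ be the variable $\mathbf s_j(i)$. At each of these moments, the value of counter $i$ is at least
$$2\mu+\kappa[v].\tag{4}$$
So $\pi_j^0$ and the tours for $\chi_j$ alone are safe, because they have constant length.

*The tour of a step.* Consider a step from $\kappa$ to $\kappa'$ in stage $k$. Its tour has Parikh image $\gamma=\varphi(\boldsymbol\eta)+K\chi_j$, where $\varphi$ is $\varphi_j^\uparrow$ or $\varphi_j^\downarrow$. As $\kappa\le\kappa'$, the bound (4) holds at both ends of the tour, and hence on the line segment between them. By Lemma 3.2, it suffices to prove that
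$$C_G\,\frac{|\Delta_S(\gamma)(i)|}{\gamma(\partial S)}\le\kappa[v]+\text{a constant}\tag{5}$$
for every cut $S$.

Let $f^+,f^-,g$ be the cut variables of $\varphi$, $S$ and $i$. Let $u\in\{f^+,f^-\}$ maximise $\boldsymbol\eta(u)$, and put $w:=g$. Then $(u,v,w)$ is a triple. The entries of $\kappa'-\kappa$ differ from those of $\delta d^k$ by at most $1$. Moreover, $\mathbf h_l(w)>0$ implies $\varphi(\mathbf h_l)(\partial S)\ge1$. Using (1) and (3), we obtain
$$|\Delta_S(\gamma)(i)|\le H(\delta\lambda^k[u]+1)+K|\Delta_S(\chi_j)(i)|,$$
$$\gamma(\partial S)\ge(\kappa'-\kappa)[w]+K\ge\max\big(K,\ \delta\lambda^k[w]/r\big).$$
Since $C_GH=K/r$, the left side of (5) is at most a constant plus
$$Y:=\frac Kr\cdot\frac{\delta\lambda^k[u]}{\gamma(\partial S)}.$$
We distinguish two cases.

Suppose first that $\lambda[v]\ge\Lambda_k$, so that the counter is still growing. Then $\lambda^k[v]=\Lambda_k$, and (3) gives $\kappa[v]\ge\theta\Lambda_k/r-1$. From $\gamma(\partial S)\ge K$ and $\lambda^k[u]\le\Lambda_k\le L$, we get
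$$Y\le\delta\Lambda_k/r\le(\theta\Lambda_k+1)/r\le\kappa[v]+2.$$

Suppose now that $\lambda[v]<\Lambda_k$. Then $\lambda[v]$ is an entry of $\lambda'$, so $\lambda[v]\le\Lambda_{k-1}$. It follows that $y^{k-1}[v]\ge\lambda[v]/r$, and hence $\kappa[v]\ge\lambda[v]/r-1$. We also have
$$\lambda^k[u]\le\max\big(1,\ H^2\lambda[v]/N_0\big)\cdot\lambda^k[w].$$
Indeed, this is trivial if $\lambda[w]\ge\Lambda_k$, and it follows from (2) otherwise. From $\gamma(\partial S)\ge\delta\lambda^k[w]/r$ and $N_0\ge KH^2r$, we get
$$Y\le K\max\big(1,\ H^2\lambda[v]/N_0\big)\le K+\lambda[v]/r\le\kappa[v]+K+1.$$

This proves (5) in both cases, and the lemma follows. ∎

## 6. BVASS reachability sets are almost quadratic

The two preceding lemmas give the main theorem.

**Theorem 6.1.** *Let $\mathbf X\subseteq\mathbb N^d$ be a section, for instance the set of vectors that a BVASS derives in some state. There are an integer $N\ge1$ and finitely many* pieces *$(\mathbf b,\Sigma,M,\mathbf p)$, where $\mathbf b\in\mathbb Z^d$, $\Sigma$ is a quadratic system, $M$ is a matrix over $\mathbb N$ and $\mathbf p\in\mathrm{Lin}(\Sigma)$ is positive, such that:*

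*(a) every element of $\mathbf X$ equals $\mathbf b+M\mathbf z$ for some piece and some $\mathbf z\in\mathrm{Sol}_1(\Sigma)$;*

*(b) for every piece, every $\mathbf z\in\mathrm{Sol}_N(\Sigma)$ and every integer $\mu\ge N\lg(M\mathbf z)$, the vector $\mathbf b+M(\mathbf z+\mu\mathbf p)$ is in $\mathbf X$.*

*The pieces and $N$ are computable from a presentation of $\mathbf X$ as a section of a VASS.*

*Proof.* The case of BVASS is covered by Theorem 2.1. The statement is stable under finite unions. So we may assume that $\mathbf X$ is given by one initial configuration, a final state $q$, one linear set and a projection.

Add a transition from $q$ to a new state that subtracts the base of the linear set. On the new state, add loops that subtract the periods. Let all these transitions also increment a new counter, and add one more loop that decrements it. Define $\mathrm{out}$ on an action that increments the new counter as the projection of the vector it subtracts, and as $\mathbf 0$ on all other actions. Then $\mathbf X$ is the set of outputs of the runs that end in the new state with all counters zero.

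Theorem 2.2 decomposes these runs into normal KLM sequences. For each of them, take $\Sigma$, $M$ and $\mathbf p$ from Section 4, and put $\mathbf b:=\mathbf o-\nu M\mathbf p$. Item (a) is Lemma 4.1. Let $N$ be at least $N_0+\nu$ for all these sequences. Item (b) is then Lemma 5.1 applied with $\mu-\nu$. ∎

The two items match because $N\cdot\mathrm{Sol}_1(\Sigma)\subseteq\mathrm{Sol}_N(\Sigma)$. Forgetting the triples gives a sharp quantitative form of almost semilinearity.

**Corollary 6.2.** *Let $\mathbf X$ be a nonempty section.*

*(a) There is $C$ with the following property. For every piece, and every $\mathbf q\in\mathbf P:=M\cdot\mathrm{Lin}(\Sigma)$ at distance at least $C(1+\sqrt{\|\mathbf q\|})$ from the relative boundary of the real cone spanned by $\mathbf P$, we have $\mathbf b+\mathbf q\in\mathbf X$.*

*(b) There are $e\in\mathbb N$, a rational $c>0$ and a semilinear set $\mathbf S\supseteq\mathbf X$ such that both $\mathbf X$ and $\mathbf S$ have $cn^e+O(n^{e-1/2})$ points of norm at most $n$.*

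*Proof.* (a) We first recall that some $\mathbf q_0\in\mathbf P$ translates into $\mathbf P$ every element of the group $\mathbf P-\mathbf P$ that lies in the cone. To see this, write such an element as a nonnegative real combination of the generators, and remove the integer parts. The remainder lies in a fixed finite subset of $\mathbf P-\mathbf P$, which a suitable $\mathbf q_0$ translates into $\mathbf P$.

Let $\mu:=\lceil C_1(1+\sqrt{\|\mathbf q\|})\rceil$ for a large constant $C_1$. If $C$ is large compared with $C_1$, then $\mathbf q-2\mu M\mathbf p-\mathbf q_0$ lies in the cone. Hence $\mathbf q-2\mu M\mathbf p=M\mathbf z$ for some $\mathbf z\in\mathrm{Lin}(\Sigma)$. Using only generators with $M\mathbf h_l\ne\mathbf 0$, we can take $\|\mathbf z\|\le H\|\mathbf q\|$.

All entries of $\mathbf z+\mu\mathbf p$ lie between $\mu$ and $H\|\mathbf q\|+\mu\|\mathbf p\|$. For large $C_1$, this vector is therefore in $\mathrm{Sol}_N(\Sigma)$, and $\mu\ge N\lg\mathbf q\ge N\lg(M(\mathbf z+\mu\mathbf p))$. Theorem 6.1(b) gives $\mathbf b+\mathbf q\in\mathbf X$.

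(b) Let $\mathbf S$ be the union of the sets $(\mathbf b+\mathbf P)\cap\mathbb N^d$, and let $e$ be the largest dimension of their cones. Each of these sets contains a translate of its $\mathbf P$, by Theorem 6.1(b) with $\mathbf z=\mathbf 0$. So $\mathbf S$ has $\Theta(n^e)$ points of norm at most $n$. This count is eventually a quasi-polynomial [Woo15]. As it is nondecreasing, it equals $cn^e+O(n^{e-1})$ for a rational $c>0$.

By (a), the points of $\mathbf S\setminus\mathbf X$ of norm at most $n$ lie within distance $O(\sqrt n)$ of finitely many facets, inside lattices of rank at most $e$. There are $O(n^{e-1/2})$ such points. ∎

The square root is optimal, since the section $\{(x,y)\mid y\le x^2\}$ has $n^2-\frac23n^{3/2}+O(n)$ points of norm at most $n$.

## 7. Coarse inclusion

For $\mathbf X,\mathbf Y\subseteq\mathbb R^d$, we write $\mathbf X\preceq\mathbf Y$ if there is $C\ge1$ such that
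$$\forall\mathbf x\in\mathbf X\ \ \exists\mathbf y\in\mathbf Y\ \ \exists\rho\in[1,C]:\quad\|\rho\,\mathbf x-\mathbf y\|\le C\lg\mathbf x.\tag{6}$$
In (6) we have $\lg\mathbf y=O(\lg\mathbf x)$, so $\preceq$ is a quasi-order. We call it *coarse inclusion*, and we call the induced equivalence *coarse equivalence*.

All coordinates are dilated by the same factor $\rho$. Coarse equivalence therefore retains the distance from $\mathbf x$ to every linear subspace, up to a constant factor and a logarithmic error. For instance, it separates the sets $\{y\le2x\}$, $\{y\le3x\}$, $\{y\le x^2\}$ and $\{y\le x^3\}$.

**Theorem 7.1.** *Up to coarse equivalence, the sections are exactly the finite unions of sets $M\cdot\mathrm{Sol}_1(\Sigma)$, where $\Sigma$ is a quadratic system and $M$ is a matrix over $\mathbb N$. Every section is coarsely equivalent to a semialgebraic set, which is computable from a presentation by a VASS.*

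*Proof.* Such unions are sections by the closure properties of Section 2.2.

Conversely, take the pieces of a section $\mathbf X$. Let $\mathrm{Sol}_{\mathbb R}(\Sigma)$ be the set of nonnegative real solutions of the equations that satisfy $\mathbf z(u)\le\mathbf z(v)\mathbf z(w)$ for all triples. By Theorem 6.1(a),
$$\mathbf X\ \preceq\ \bigcup M\cdot\mathrm{Sol}_1(\Sigma)\ \subseteq\ \bigcup M\cdot\mathrm{Sol}_{\mathbb R}(\Sigma).$$
The last set is semialgebraic. It remains to show that it is coarsely included in $\mathbf X$.

Let $\mathbf z\in\mathrm{Sol}_{\mathbb R}(\Sigma)$. A rational polyhedral cone is spanned by its integer points, so $\mathbf z=\sum_l\lambda_l\mathbf h_l$ with real $\lambda_l\ge0$. Put $\mathbf z':=\sum_l(\lfloor\lambda_l\rfloor+1)\mathbf h_l$. Then $\mathbf z'\ge\mathbf z$, $\mathbf z'\ge\mathbf 1$ and $\|\mathbf z'-\mathbf z\|\le H$. So every triple satisfies $\mathbf z'(u)\le(1+H)\,\mathbf z'(v)\,\mathbf z'(w)$.

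With $\rho:=N(1+H)$, it follows that $\rho\mathbf z'\in\mathrm{Sol}_N(\Sigma)$. Theorem 6.1(b), with the least admissible $\mu$, gives a point of $\mathbf X$ within distance $O(\lg(M\mathbf z))$ of $\rho M\mathbf z$. ∎

**Theorem 7.2.** *Given two sections $\mathbf X$ and $\mathbf Y$ presented by VASS, it is decidable whether $\mathbf X\preceq\mathbf Y$.*

*Proof.* By Theorem 7.1, we may replace $\mathbf X$ and $\mathbf Y$ by semialgebraic sets. We may also assume that they are nonempty. Suppose that (6) holds for some $C$, and consider the function
$$R\ \mapsto\ \sup_{\mathbf x\in\mathbf X,\ \|\mathbf x\|\le R}\ \ \inf_{\mathbf y\in\mathbf Y,\ 1\le\rho\le C}\|\rho\,\mathbf x-\mathbf y\|.$$
For large $R$, it is semialgebraic, nondecreasing and $O(\log R)$. A semialgebraic function on a half-line is eventually zero or asymptotic to a nonzero multiple of a rational power [BCR98]. Our function is therefore bounded.

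Thus $\mathbf X\preceq\mathbf Y$ holds if and only if there is $C$ for which (6) holds with the error bound $C$ in place of $C\lg\mathbf x$. This is a first-order sentence over the reals, so its truth is decidable [Tar51]. ∎

**Remark 7.3.** In Theorem 7.1, the logarithmic error cannot be replaced by $o(\log\|\mathbf x\|)$. Consider the section $\{(x,y)\mid y\le2^x\}$ [HP79], and suppose that it is equivalent in this stronger sense to a semialgebraic set. That set has points $(O(\log y),\Theta(y))$ for all large $y$. By the argument above, it has points $(O(1),y)$ with $y$ arbitrarily large. No bounded dilation brings these points within distance $o(\log y)$ of the section.

**Remark 7.4.** For a fixed BVASS and a fixed state, the union of the sets $\mathbf b+M\cdot\mathrm{Sol}_{\mathbb R}(\Sigma)$ contains the reachable vectors and is coarsely equivalent to them. By quantifier elimination, membership in this union is decidable in polynomial time on inputs written in binary. By contrast, exact reachability is PSPACE-hard already for a fixed VASS [DHR24].

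## 8. Application to growth rates and zero tests

For $\mathbf X\subseteq\mathbb N^k\times\mathbb N$ with $k\ge1$, and for $\mathbf n\in\mathbb N^k$, let
$$f_{\mathbf X}(\mathbf n):=\sup\{y\mid(\mathbf x,y)\in\mathbf X,\ \mathbf x\le\mathbf n\}\in\mathbb N\cup\{\infty\},$$
where $\sup\emptyset=0$. When $\mathbf X$ is a section, this generalises weak computation by allowing arbitrary semilinear conditions on the final configuration.

A *term* is an expression built from $1,\mathbf n(1),\dots,\mathbf n(k)$ with $\min$, $\max$ and product. On arguments $\mathbf n\ge\mathbf 1$, a term $t$ is monotone and at least $1$. It also has an exponent $e$ such that $t(B\mathbf n)\le B^e\,t(\mathbf n)$ for all $B\ge1$. By the closure properties of sections, every term equals $f_{\mathbf X}$ for some section $\mathbf X$. We now prove a converse. We write $\min\mathbf n$ for the least entry of $\mathbf n$.

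**Theorem 8.1.** *For every section $\mathbf X\subseteq\mathbb N^k\times\mathbb N$, there is $C$ such that one of the following holds.*

*(a) $f_{\mathbf X}(\mathbf n)\ge2^{(\min\mathbf n)/C}$ whenever $\min\mathbf n\ge C$.*

*(b) For some term $t$, we have $t(\mathbf n)/C\le1+f_{\mathbf X}(\mathbf n)\le C\,t(\mathbf n)$ whenever $\min\mathbf n\ge C\lg\mathbf n$.*

*The case and the term are computable from a presentation by a VASS. In particular, for $k=1$, either $f_{\mathbf X}(n)\ge2^{\Omega(n)}$ or $1+f_{\mathbf X}(n)=\Theta(n^e)$ for some $e\in\mathbb N$.*

The restriction on $\mathbf n$ in (b) is needed, as the function $\min(2^{\mathbf n(1)},\mathbf n(2))$ shows.

*Proof.* Fix a piece of $\mathbf X$. For $\mathbf n\ge\mathbf 1$, define a monotone operator $F_{\mathbf n}$ on $[1,\infty]^r$. The entry $F_{\mathbf n}(\lambda)_l$ is the minimum of the following values, or $\infty$ if there is none:

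- $\mathbf n(i)$, for each $i\le k$ with $(M\mathbf h_l)(i)>0$;
- $\lambda[v]\,\lambda[w]$, for each triple $(u,v,w)$ with $\mathbf h_l(u)>0$.

We claim that $\tau(\mathbf n):=F_{\mathbf n}^r(\infty,\dots,\infty)$ is a fixed point. The argument is the usual one for superior functions [Knu77]. Unfolding the definition, $F_{\mathbf n}^m(\infty,\dots,\infty)_l$ is the least value of a derivation tree with root $l$ and at most $m$ nodes on each branch. A leaf selects a value of the first kind. An inner node selects a triple $(u,v,w)$, and has one child for each $l'$ with $\mathbf h_{l'}(v)+\mathbf h_{l'}(w)>0$.

All values are at least $1$, so the value of a node is at least that of each child. If an index repeats along a branch, replacing the upper subtree by the lower one therefore does not increase the value at the root. Hence $r$ nodes per branch suffice, which proves the claim.

Each $\tau_l$ is either a term or identically $\infty$. The same holds for
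$$t:=\max\big(\{1\}\cup\{\tau_l\mid(M\mathbf h_l)(k+1)>0\}\big).$$

*Upper bound.* Let $(\mathbf x,y)=\mathbf b+M\mathbf z$, where $\mathbf x\le\mathbf n$ and $\mathbf z=\sum_l\lambda_l\mathbf h_l\in\mathrm{Sol}_1(\Sigma)$. Put $\hat\lambda:=\max(1,H^2\lambda)$ and $B:=H^2(1+\|\mathbf b\|)$. By (1), every triple satisfies $\hat\lambda[u]\le\hat\lambda[v]\hat\lambda[w]$. Moreover, $\hat\lambda_l\le B\,\mathbf n(i)$ whenever $i\le k$ and $(M\mathbf h_l)(i)>0$.

Thus $\hat\lambda\le F_{B\mathbf n}(\hat\lambda)$, and iterating gives $\hat\lambda\le\tau(B\mathbf n)$. If $t$ is a term, it follows that $y=O(t(\mathbf n))$.

*Lower bound.* Let $\mathbf n'\ge\mathbf 1$ be an integer vector, let $L\ge1$ be an integer, and put $\lambda:=\min(\tau(\mathbf n'),L)$. Since $\tau(\mathbf n')$ is a fixed point with entries at least $1$, every triple satisfies $\lambda[u]\le\lambda[v]\lambda[w]$. By (1), the vector $NH\sum_l\lambda_l\mathbf h_l$ is in $\mathrm{Sol}_N(\Sigma)$.

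Theorem 6.1(b) then provides $(\mathbf x,y)\in\mathbf X$ such that, for a constant $C_1\ge1$,
$$\mathbf x(i)\le C_1\big(\mathbf n'(i)+\log_2(2+L)\big),\qquad1+y\ge\min(t(\mathbf n'),L)-\|\mathbf b\|.$$
Take $\mathbf n':=\lfloor\mathbf n/(4C_1)\rfloor$, and let $C$ be large.

- If $t$ is a term, take $L:=t(\mathbf n')$. Then $\log_2(2+L)=O(\lg\mathbf n)$, so $\mathbf x\le\mathbf n$ as soon as $\min\mathbf n\ge C\lg\mathbf n$. Since also $1+y\ge1$, we get $1+f_{\mathbf X}(\mathbf n)=\Omega(t(\mathbf n))$.
- If $t=\infty$, take $L:=\lfloor2^{(\min\mathbf n)/(4C_1)}\rfloor$. Then $\mathbf x\le\mathbf n$ as soon as $\min\mathbf n\ge C$, and we get (a).

So (a) holds if some piece has $t=\infty$. Otherwise (b) holds with the maximum of $1$ and the terms of all pieces. ∎

We finally turn to zero tests. VASS with nested zero tests are used in [BLS26a] to simulate BVASS runs of bounded Strahler number. There is no simulation in the other direction, even a non-effective one.

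**Theorem 8.2.** *There is a VASS with one zero-tested counter whose set of reachable vectors, in some state, is not a section. In particular, this set cannot be obtained from a BVASS reachability set by intersection with a semilinear set and projection.*

*Proof.* In the following program, all counters start at zero, each loop is repeated an arbitrary number of times, and only `c` is tested.

```
 1  loop  x += 1; r += 1; u += 1
 2  loop
 3      loop  r -= 1; t += 1; c += 1
 4      loop
 5          r -= 1
 6          loop  t -= 1; t' += 1; u -= 1; u' += 1; y += 1
 7          loop  t' -= 1; t += 1
 8      loop  t -= 1; c -= 1
 9      assert c = 0
10      loop  u' -= 1; u += 1
```

Let $\mathbf X$ be the set of final values of $(x,y)$. The equalities $c=t+t'$ and $x=u+u'$ are invariant.

Consider one iteration of the loop on line 2. Suppose that it repeats line 3 exactly $a$ times and the loop on line 4 exactly $b$ times. The zero test ensures that the iteration starts with $t+t'=0$, so it increases $y$ by at most $ab$. It also increases $y$ by at most $x$, because $u$ is refilled only on line 10. The increase is therefore at most
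$$\min(ab,x)\le\sqrt{abx}\le\tfrac12(a+b)\sqrt x.$$
The iteration consumes $a+b$ units of $r$, and only $x$ units are available in total. Hence $y\le x^{3/2}/2$.

For $x=4m^2$, this bound is attained by $m$ iterations with $a=b=2m$. So $f_{\mathbf X}(n)=\Theta(n^{3/2})$, and $\mathbf X$ is not a section by Theorem 8.1. Sections are closed under projection, so the set of final vectors is not a section either. The last assertion follows from Theorem 2.1. ∎

## 9. Conclusion

We showed that the linear state equation, completed by one family of quadratic inequalities, describes the reachability sets of plain and branching VASS up to a constant factor and a logarithmic shift. This yields a sharp form of almost semilinearity, a decidable coarse version of the inclusion problem, a classification of polynomial growth rates, and a separation between branching and zero tests.

Our algorithms would extend to BVASS given any effective version of Theorem 2.1. Two further questions remain. The first is whether sections can be approximated by semialgebraic sets with a dilation arbitrarily close to $1$. The second is which description replaces Theorem 6.1 in the presence of nested zero tests, where Theorem 8.2 shows that weak multiplication no longer suffices.
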